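\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Blow-up and peakon formation in the lefton regime]{Blow-up and peakon formation in the lefton regime of the $b$-family of equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $b<-1$, solutions of the $b$-family of equations are expected to split into stationary solitary waves called leftons, as Holm and Staley observed numerically for Gaussian data. We show that this form of the soliton resolution conjecture fails for every $b<-1$. For data of any size whose momentum has finitely many zeros, all simple, and finite energy near infinity, we prove a necessary and sufficient condition for finite time blow-up. Every Gaussian satisfies it, and blow-up occurs on an open dense set of Schwartz data. If the momentum is supported in a bounded interval, the alternative is complete: the solution either blows up or converges in $H^1$ to a single peakon. In particular, there are nonnegative perturbations of a lefton, arbitrarily small in $H^1$, which converge to a peakon. The proofs rest on a monotonicity formula that forces the particle trajectories of a global solution to coalesce.
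\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We study the large time behavior of solutions of the $b$-family of equations
\begin{equation}\label{main}
u_t-u_{xxt}+(b+1)uu_x=bu_xu_{xx}+uu_{xxx},\qquad t\geq0,\ x\in\R,
\end{equation}
in the range $b<-1$. The parameter $b$ measures stretching against convection \cite{DHH,HS1}. The values $b=2$ and $b=3$ give the integrable Camassa--Holm \cite{CH} and Degasperis--Procesi \cite{DP} equations. In terms of the momentum density $m=u-u_{xx}$, equation \eqref{main} reads
\begin{equation}\label{bfe}
m_t+um_x+bu_xm=0,\qquad u=p*m,\qquad p(x)=\tfrac12e^{-|x|}.
\end{equation}
Among its formally conserved quantities are
\begin{equation}\label{enc}
E=\int_\R m\dd x,\qquad F_2=\int_\R|m|^{-\frac1b}\Big(1+\frac{m_x^2}{b^2m^2}\Big)\dd x .
\end{equation}

Two families of special solutions will play a role. The peakons $u=\frac E2e^{-|x-Et/2|}$ are weak solutions for every $b$. For $b<-1$ there are also smooth stationary solutions $u=q$, $m=Q$, called leftons:
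\[
q=A(\cosh\nu x)^{-\frac1\nu},\qquad Q=A\frac{1-b}{2}(\cosh\nu x)^{\frac b\nu},\qquad \nu=-\frac{b+1}{2},\quad A>0 .
\]
The computations of Holm and Staley \cite{HS1,HS2} divide the family into three regimes. A localized initial profile, typically a Gaussian, produces a train of peakons if $b>1$, a ramp ending in a cliff if $|b|<1$, and a train of leftons if $b<-1$. The last observation is stated in \cite{HL,CPKL} for arbitrary data and as $t\to\infty$, and is interpreted there as an instance of the soliton resolution conjecture for generic data. Peakons are spectrally unstable in this range \cite{CPKL,LP} and are not expected to appear.

The rigorous support for this picture concerns positive momentum near one lefton. Hone and Lafortune \cite{HL} proved orbital stability for data $m_0>0$ with $F_2<\infty$ such that $m_0-Q$ is small in the norm
\begin{equation}\label{Z}
\|f\|_{\mathcal Z}=\|f\|_{H^1_\alpha}+\sup_\R\frac{|f|}{Q},\qquad H^1_\alpha=H^1(\R;Q^{-\frac1b-2}\dd x).
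\end{equation}
Asymptotic stability in the same class is the subject of the paper of Wu, Liu and Wang \cite{WLW}, which is our starting point. Solutions are known to be global if $m_0\in H^1\cap L^1$ has one sign \cite{Zh,HL}, or changes sign once, from positive to negative \cite{GY}. The momentum of a Gaussian changes sign twice, so none of these results applies to it.

The purpose of this paper is to test the conjecture on such data. We use the following standard local theory.

\begin{proposition}[\cite{EY,GLT}]\label{lwp}
Let $b\in\R$ and $u_0\in H^3(\R)$. Then \eqref{main} has a unique maximal solution $u\in C([0,T);H^3)\cap C^1([0,T);H^2)$ with $u(0)=u_0$. If $T<\infty$, then $u_x$ is unbounded on $[0,T)\times\R$. For each $t<T$, the solution depends continuously in $C([0,t];H^3)$ on $u_0\in H^3$.
\end{proposition}

\emph{Notation.} Throughout the paper $b<-1$ and
\[
\beta=-b,\qquad \gamma=\frac{1-b}{2},\qquad\text{so that}\qquad 1<\gamma<\beta,\quad 2\gamma=\beta+1 .
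\]
The letter $T$ always denotes the maximal time of existence. The particle trajectories are defined by $X_t(t,\xi)=u(t,X(t,\xi))$ and $X(0,\xi)=\xi$. We write $f\lesssim g$ if $f\leq Cg$ with $C$ independent of $t$ and $\xi$.

\subsection{Statement of the main results}

We call $m_0\in H^1(\R)\cap L^1(\R)$ \emph{admissible} if there is an interval $I=(a,c)$, with $-\infty\leq a<c\leq+\infty$ and closure $\bar I$ in $\R$, such that:
\begin{itemize}
\item[(A1)] $m_0=0$ outside $I$, and the restriction of $m_0$ to $\bar I$ is of class $C^1$;
\item[(A2)] $m_0$ has finitely many zeros in $\bar I$, and $m_0'\neq0$ at each of them, the derivative being one-sided at a finite endpoint;
\item[(A3)] $|m_0|^{1/(2\beta)}\in H^1(\{|x|>R\})$ for some $R>0$.
\end{itemize}
Condition (A3) says that the integral $F_2$ converges near infinity. A zero in $\bar I$ is called \emph{rising} if $m_0'>0$ there, and \emph{falling} otherwise. No smallness or symmetry is assumed. We set
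\begin{equation}\label{defd}
M(t,x)=\int_{-\infty}^xm(t,s)\dd s,\qquad d(t)=\min\{0,E\}-\inf_{x\in\R}M(t,x)\geq0 .
\end{equation}
Thus $d(t)>0$ means that $M(t,\cdot)$ dips below both of its limits at infinity.

\begin{theorem}[Blow-up criterion]\label{thmB}
Let $b<-1$ and let $m_0$ be admissible.
\begin{itemize}
\item[(1)] $T<\infty$ if and only if $d(t)>0$ for some $t\in[0,T)$.
\item[(2)] If $u_0(x)=o(e^{-|x|})$ as $|x|\to\infty$, then $T<\infty$. In particular, the solution blows up for every Gaussian $u_0=Ae^{-x^2/w^2}$ with $A\neq0$, $w>0$.
\item[(3)] If $T<\infty$, then
\begin{equation}\label{rate}
d(t)\geq\frac{2}{(1-b)(T-t)}-\|m_0\|_{L^1},\qquad \limsup_{t\to T}\|u(t)\|_{L^\infty}=\infty .
\end{equation}
Moreover, $m(t,X(t,\xi))$ is bounded uniformly for $t<T$ and for $\xi$ outside any fixed neighborhood of the rising zeros.
\end{itemize}
\end{theorem}

By (3), the singularity is not wave breaking: the velocity itself is unbounded. Our second result describes global solutions.

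\begin{theorem}[Convergence to a peakon]\label{thmP}
Let $b<-1$ and let $m_0$ be admissible. Assume that either
\begin{itemize}
\item[(i)] $I$ is bounded and $T=\infty$, or
\item[(ii)] $m_0\geq0$ and $a>-\infty$ (in which case $T=\infty$).
\end{itemize}
Then the left endpoint $x(t)=X(t,a)$ of the support of $m(t)$ satisfies
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big\|u(t)-\frac E2e^{-|\cdot-x(t)|}\Big\|_{H^1(\R)}=0,\qquad \lim_{t\to\infty}x'(t)=\frac E2 .
\end{equation}
If $m_0\geq0$ and $I$ is bounded, there are $x_\infty\in\R$ and $\theta>0$ such that
\begin{equation}\label{expconv}
\Big\|u(t)-\frac E2e^{-|\cdot-x_\infty-Et/2|}\Big\|_{H^1(\R)}\lesssim e^{-\theta t}.
\end{equation}
\end{theorem}

For bounded $I$ the two theorems leave exactly two possibilities. Either the solution blows up, or it converges to one peakon carrying the total momentum (to zero if $E=0$). No lefton and no radiation remains. For smooth decaying data, blow-up is the generic behavior.

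\begin{theorem}\label{thmG}
Let $b<-1$. The set of $u_0$ in the Schwartz space $\mathcal S(\R)$ for which $T<\infty$ contains an open dense subset of $\mathcal S(\R)$.
\end{theorem}

These results are reduced to the following property of the flow.

\begin{theorem}[Collapse property]\label{thmC}
Let $b<-1$ and let $m_0$ be admissible. For all $\xi_1<\xi_2$ in $\bar I$,
\begin{equation}\label{collapse}
\int_0^T\big(X(t,\xi_2)-X(t,\xi_1)\big)^{1-b}\dd t<\infty .
\end{equation}
\end{theorem}

\begin{remark}
For small $\epsilon>0$ the truncated lefton $m_0=\max\{Q-\epsilon,0\}$ is admissible and nonnegative, so the solution satisfies \eqref{expconv}. By dominated convergence, $m_0\to Q$ in $H^1\cap L^1$ and in $H^1_\alpha$ as $\epsilon\to0$. Leftons are therefore unstable under perturbations that are small in $H^1_\alpha$, even among data with $0\leq m_0\leq Q$. By Theorem \ref{thmG}, they are also limits in $\mathcal S(\R)$ of data that blow up. This is consistent with \cite{HL,WLW}, where the second term of the norm \eqref{Z} excludes zeros of $m_0$.
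\end{remark}

\begin{remark}\label{remG}
For $u_0=Ae^{-x^2/w^2}$ we have $m_0=(1+2w^{-2}-4x^2w^{-4})u_0$, which is admissible with $I=\R$. At its two zeros, $u_0=Ae^{-w^2/4-1/2}$. For a wide Gaussian the sign change thus lies far out in the tail. Theorem \ref{thmB} does not exclude a long transient made of leftons, such as the one seen in the computations.
\end{remark}

\begin{remark}
The criterion in Theorem \ref{thmB}(1) involves the solution. We do not claim that the sufficient condition $d(0)>0$ is necessary. The hypothesis on the zeros cannot be dropped (Remark \ref{flat}). Our results do not decide whether strictly positive data with $F_2<\infty$ resolve into leftons. They show that some restriction of this kind has to be part of the conjecture.
\end{remark}

Theorem \ref{thmB} is a counterpart, for $b<-1$, of two results on the Camassa--Holm equation: McKean's characterization of breakdown by the sign of the momentum \cite{McK}, and Brandolese's theorem that data decaying faster than a peakon break down \cite{Br}. For the generalized Proudman--Johnson equation, the short wave limit of \eqref{main}, Sarria and Saxton \cite{SS1,SS2} related blow-up to the local shape of the data by means of an explicit solution formula. No such formula is available here.

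The first ingredient of our proof is a monotonicity formula. The function $\Phi=|m|^{1/(2\beta)}$ solves $\Phi_t+u\Phi_x=\frac12u_x\Phi$, and $F_2=\int(\Phi^2+4\Phi_x^2)\dd x$; compare the square root energy of Lei, Liu and Ren \cite{LLR} for the De Gregorio model. We evaluate the same quadratic form on other solutions of this transport equation. The computation is a weak form of the classical transformation rule of Hill's operator under diffeomorphisms. We then choose $\Phi(0)$ so that the form decreases. At a rising zero $z$, the function $\Phi(0)^2$ has to vanish like $|\xi-z|^k$. The form is finite if $k>1$, and its dissipation controls distances between particles if $k<|b|$. This is where $b<-1$ is used.

The second ingredient is the evolution of $M$ along trajectories, which was used in \cite{GY} to prove global existence. We apply it at the minimum of $M$, differentiating the minimum as in \cite{CE}, and show that $d>0$ is incompatible with \eqref{collapse} when $T=\infty$.

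Section \ref{s2} contains the monotonicity formula and the proof of Theorem \ref{thmC}. Theorems \ref{thmB} and \ref{thmG} are proved in Section \ref{s3}, and Theorem \ref{thmP} in Section \ref{s4}. One computation is left to the Appendix.

\section{Collapse property}\label{s2}

\subsection{Monotonicity}
Let $m_0\in H^1\cap L^1$. For every $t<T$, the functions $u,u_x,u_{xx}$ are bounded and continuous on $[0,t]\times\R$. Hence $X(t,\cdot)$ is an increasing $C^2$ diffeomorphism of $\R$, and $J=X_\xi$, $1/J$ and $J_\xi$ are bounded on $[0,t]\times\R$. By \eqref{bfe},
\begin{equation}\label{lag}
J_t=u_x(t,X)J,\qquad m(t,X)=m_0J^\beta .
\end{equation}
In particular, the sign of $m$ is constant along each trajectory.

For real-valued $\varphi\in H^1(\R)$, define $\Phi$, $\mathcal I$ and $\rho\in L^1(\R)$ by
\begin{equation}\label{defI}
\begin{gathered}
\Phi(t,X(t,\xi))=\varphi(\xi)J(t,\xi)^{1/2},\qquad
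\mathcal I(t)=\int_\R(\Phi^2+4\Phi_x^2)\dd x,\\
\rho=\beta m_0(\varphi^2)'-m_0'\varphi^2 .
\end{gathered}
\end{equation}
The following identity is proved in the Appendix.

\begin{lemma}\label{mono}
For all $t\in[0,T)$,
\begin{equation}\label{monoeq}
\mathcal I(t)+\frac1\gamma\int_0^t\int_\R\rho(\xi)J(s,\xi)^{\beta+1}\dd\xi\dd s=\int_\R(\varphi^2+4\varphi'^2)\dd\xi .
\end{equation}
\end{lemma}

We next choose $\varphi$ so that $\rho$ is nonnegative and not too small. Write $M_0=M(0,\cdot)$.

\begin{lemma}\label{weight}
Let $m_0$ be admissible. There is $\varphi\in H^1(\R)$ such that $\rho\geq0$ almost everywhere on $\R$ and $\rho^{-1/\beta}$ is integrable on every compact subinterval of $\bar I$.
\end{lemma}

\begin{proof}
Fix $\kappa\in C^\infty(\R)$ such that $\kappa=\gamma$ near each rising zero, $\kappa=0$ near each falling zero, and $\kappa=1/\beta$ for large $|\xi|$. For $\lambda>0$ set
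\begin{equation}\label{defphi}
\varphi=|m_0|^{\kappa/2}e^{\lambda M_0/2}\quad\text{on }\bar I,
\end{equation}
where the first factor is $1$ near the falling zeros. This function is continuous. Away from the rising zeros it is positive and $C^1$. Near a rising zero $z$, the function $\varphi^2$ is comparable to $|\xi-z|^\gamma$, and $|\varphi'|\lesssim|\xi-z|^{\gamma/2-1}$, which is square integrable because $\gamma>1$. Since $M_0$ and $m_0$ are bounded, (A3) gives $\varphi\in H^1(I)$. We extend $\varphi$ in any way to an element of $H^1(\R)$.

Outside $\bar I$ we have $\rho=0$. On $\bar I$, differentiation of \eqref{defphi} gives
\begin{equation}\label{defB}
\rho=\varphi^2B,\qquad B=\beta\lambda m_0^2+(\beta\kappa-1)m_0'+\beta\kappa'm_0\log|m_0| .
\end{equation}
The function $B$ is continuous on $\bar I$. Near each zero of $m_0$ we have $\kappa'=0$ and $(\beta\kappa-1)m_0'>0$, so $B>0$ on a neighborhood that does not depend on $\lambda$. For large $|\xi|$ in $\bar I$ we have $B=\beta\lambda m_0^2>0$. The rest of $\bar I$ lies in a compact set on which $m_0\neq0$. Hence $B>0$ on all of $\bar I$ when $\lambda$ is large, and we fix such a $\lambda$.

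It follows that $\rho$ is continuous and positive on $\bar I$ except at the rising zeros. Near such a zero, $\rho^{-1/\beta}\lesssim|\xi-z|^{-\gamma/\beta}$, which is integrable because $\gamma<\beta$.
\end{proof}

\subsection{Proof of the collapse property}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $\varphi$ from Lemma \ref{weight}. By H\"older's inequality,
\begin{equation}\label{holder}
\Big(\int_{\xi_1}^{\xi_2}J\dd\xi\Big)^{\beta+1}\leq\Big(\int_{\xi_1}^{\xi_2}\rho^{-1/\beta}\dd\xi\Big)^{\beta}\int_{\xi_1}^{\xi_2}\rho J^{\beta+1}\dd\xi .
\end{equation}
The left side is the integrand in \eqref{collapse}. Since $\rho\geq0$ and $\mathcal I\geq0$, Lemma \ref{mono} shows that the integral over $[0,T)$ of the last factor is at most $4\gamma\|\varphi\|_{H^1}^2$.
\end{proof}

\begin{remark}\label{flat}
Suppose instead that $|m_0|^{1/(2\beta)}\in H^1(\R)$, and take this function as $\varphi$. Then $\rho=0$ almost everywhere, so $|m|^{1/(2\beta)}$ stays bounded in $H^1$. Hence $m$ and $u_x$ stay bounded, and $T=\infty$. A suitable linear combination of three disjoint standard bump functions is of this type and satisfies $\int e^{\pm x}m_0\dd x=0$, so that $u_0\in C_c^\infty(\R)\setminus\{0\}$. Thus Theorem \ref{thmB}(2) fails if zeros of infinite order are allowed.
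\end{remark}

\section{Blow-up criterion}\label{s3}

\subsection{Monotonicity for the primitive of the momentum}
In this subsection we assume only that $m_0\in H^1\cap L^1$. By \eqref{lag}, $m(t)\in L^1$ and
\begin{equation}\label{defmu}
\mu(t,\xi):=M(t,X(t,\xi))=\int_{-\infty}^\xi m_0J^{\beta+1}\dd\xi' .
\end{equation}
Introduce the one-sided averages of $M$ and their deviations from $M$,
\[
M_\pm(t,x)=\int_0^\infty e^{-s}M(t,x\pm s)\dd s,\qquad D_\pm=M_\pm-M .
\]
Since $u=p*m$, integration by parts gives
\begin{equation}\label{D}
D_+=\int_x^\infty e^{x-s}m\dd s=u_x+u,\qquad D_-=-\int_{-\infty}^xe^{s-x}m\dd s=u_x-u,
\end{equation}
and therefore
\begin{equation}\label{uM}
u=\tfrac12(M_+-M_-),\qquad u_x=p*M-M,\qquad p*M=\tfrac12(M_++M_-).
\end{equation}
Differentiating \eqref{defmu} gives $\mu_t=(\beta+1)\int_{-\infty}^Xu_xm\dd x$, and $2u_xm=(u^2-u_x^2)_x$. Together with \eqref{lag} and \eqref{D}, this yields
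\begin{equation}\label{evol}
\mu_t=-\gamma(D_+D_-)(t,X),\qquad \partial_t\log\big(Je^{\pm X}\big)=D_\pm(t,X).
\end{equation}
In particular $E$ is conserved. Let $\underline M(t)=\inf_xM(t,x)$ and $K=\sup_xM_0(x)$. Note that
\begin{equation}\label{K}
\max\{0,E\}\leq K\leq\min\{0,E\}+\|m_0\|_{L^1}.
\end{equation}

\begin{lemma}\label{ext}
We have $M\leq K$ on $[0,T)\times\R$, and $d$ is locally Lipschitz and nondecreasing. For almost every $t$, if $M(t,\cdot)$ attains its infimum in $[x_1,x_2]$, then
\begin{equation}\label{ric}
d'(t)\geq\gamma e^{-(x_2-x_1)}\big(M_-(t,x_1)-\underline M(t)\big)\big(M_+(t,x_2)-\underline M(t)\big).
\end{equation}
If $T<\infty$, the lower bound for $d$ in \eqref{rate} holds.
\end{lemma}

\begin{proof}
Extend $\mu$ to $\xi\in[-\infty,+\infty]$ by $\mu(t,-\infty)=0$ and $\mu(t,+\infty)=E$. Its maximum and minimum in $\xi$ are then attained. They are locally Lipschitz in $t$, because $\mu_t$ is bounded on $[0,t]\times\R$ for $t<T$. At a time $t>0$ where one of them is differentiable, its derivative equals $\mu_t$ at any extremal point. At a finite extremal point $D_+D_-\geq0$, while $\mu_t=0$ at $\xi=\pm\infty$. By \eqref{evol}, both extrema are nonincreasing. This proves the first assertions.

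If the infimum is attained at $x_*\in[x_1,x_2]$, then
\[
D_+(x_*)=\int_{x_*}^\infty e^{x_*-s}\big(M(s)-\underline M\big)\dd s\geq e^{x_*-x_2}\big(M_+(x_2)-\underline M\big)\geq0 .
\]
In the same way $D_-(x_*)\geq e^{x_1-x_*}(M_-(x_1)-\underline M)\geq0$. Since $d'=\gamma D_+(x_*)D_-(x_*)$, we obtain \eqref{ric}.

Finally, let $\Lambda=K-\underline M$. Then $|D_\pm|\leq\Lambda$, so $|u_x|\leq\Lambda$ and $0\leq\Lambda'\leq\gamma\Lambda^2$. If $T<\infty$, Proposition \ref{lwp} shows that $\Lambda(t)\to\infty$ as $t\to T$. Integration over $[t,T)$ gives $\Lambda(t)\geq1/(\gamma(T-t))$, and $\Lambda\leq d+\|m_0\|_{L^1}$ by \eqref{K}.
\end{proof}

The next lemma controls the tails on bounded time intervals.

\begin{lemma}\label{tail}
Let $T_0,R>0$ and $L=\|m_0\|_{L^1}+1$. Suppose that $\int_{|\xi|\geq R}|m_0|\dd\xi<e^{-2\gamma LT_0}$. Then, for $t\in[0,T_0]\cap[0,T)$ and $|\xi|\geq R$,
\[
\mu(t,\xi)\geq\min\{0,E\}-1,\qquad J(t,\xi)\leq e^{LT_0}.
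\]
\end{lemma}

\begin{proof}
Let $N(t)=\int_{|\xi|\geq R}|m_0|J^{2\gamma}\dd\xi$. For $|\xi|\geq R$ we have $\mu\geq\min\{0,E\}-N$. As long as $N\leq1$, it follows from \eqref{uM} and \eqref{K} that $u_x(t,X)\leq K-\mu\leq L$ for these $\xi$. Hence $J\leq e^{Lt}$ there, and $N(t)\leq N(0)e^{2\gamma Lt}<1$ for $t\leq T_0$. The lemma follows by continuity of $N$.
\end{proof}

\subsection{Proof of the blow-up criterion}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
If $T<\infty$, then $d(t)\to\infty$ by Lemma \ref{ext}. Conversely, suppose that $d_1:=d(t_1)>0$ for some $t_1$, and assume for contradiction that $T=\infty$. Then $d\geq d_1$ on $[t_1,\infty)$.

Choose $\xi_1<\xi_2$ in $\bar I$ such that $[\xi_1,\xi_2]$ contains all zeros of $m_0$ in $\bar I$. Thus $\xi_1=a$ if $a$ is finite, and $\xi_2=c$ if $c$ is finite. Put $X_j(t)=X(t,\xi_j)$ and $\ell=X_2-X_1$. By Theorem \ref{thmC},
\begin{equation}\label{meas}
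\big|\{t\geq0:\ell(t)>\epsilon\}\big|<\infty\qquad\text{for every }\epsilon>0 .
\end{equation}
The function $M(t,\cdot)$ is monotone on $(-\infty,X_1]$ and on $[X_2,\infty)$. For $t\geq t_1$ it therefore attains its infimum in $[X_1,X_2]$.

\emph{Step 1. The tails.} Consider the two conditions
\[
\text{(L)}\quad m_0<0\text{ near }-\infty,\qquad\qquad \text{(R)}\quad m_0>0\text{ near }+\infty .
\]
If (L) fails, then $m_0\geq0$ on $(-\infty,\xi_1]$, so $M\geq0$ to the left of $X_1$.

If (L) holds, then $a=-\infty$ and $M$ is nonincreasing to the left of $X_1$, so $D_-\geq0$ there. By \eqref{evol}, $Je^{-X}\geq e^{-\xi}$ for $\xi\leq\xi_1$. Integration over $[\xi_1-1,\xi_1]$ gives $e^{-X(t,\xi_1-1)}\geq(e-1)e^{-\xi_1}$.

The right tail is treated in the same way, using $D_+$ and $Je^X$. We obtain, for all $t\geq0$,
\begin{align}
X(t,\xi_1-1)&\leq\xi_1\ \text{ if (L) holds},& M_-(t,X_1)&\geq0\ \text{ if (L) fails},\label{left}\\
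X(t,\xi_2+1)&\geq\xi_2\ \text{ if (R) holds},& M_+(t,X_2)&\geq E\ \text{ if (R) fails}.\label{right}
\end{align}
If (L) and (R) both hold, then $X(t,\xi_2+1)-X(t,\xi_1-1)\geq\xi_2-\xi_1$ for all $t$, which contradicts Theorem \ref{thmC}. The symmetry $u(t,x)\mapsto-u(t,-x)$ replaces $M(t,x)$ by $M(t,-x)-E$ and $E$ by $-E$. It preserves admissibility and $d$, and exchanges (L) and (R). We may therefore assume that (R) fails.

\emph{Step 2. A set of times of finite measure.} By \eqref{right}, $M_+(t,X_2)-\underline M\geq d$. Let
\[
S=\big\{t\geq t_1:\ M_-(t,X_1)-\underline M(t)\geq\tfrac12d(t)\big\}.
\]
By \eqref{ric}, $d'\geq\frac\gamma2e^{-\ell}d^2$ almost everywhere on $S$. Since $d$ is nondecreasing,
\[
\frac\gamma2\int_Se^{-\ell}\dd t\leq\int_{t_1}^\infty\frac{d'}{d^2}\dd t\leq\frac1{d_1}.
\]
In view of \eqref{meas}, $S$ has finite measure. If (L) failed, \eqref{left} would give $S=[t_1,\infty)$. Hence (L) holds.

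\emph{Step 3. Drift to the right.} Since $M\leq K$,
\[
M_-(t,X_2)\leq e^{-\ell}M_-(t,X_1)+(1-e^{-\ell})K .
\]
From \eqref{uM} and \eqref{right} we deduce
\begin{equation}\label{drift}
2X_2'\geq e^{-\ell}\big(E-M_-(t,X_1)\big)-(1-e^{-\ell})(K-E).
\end{equation}
The right side is always at least $E-K$. If $t\geq t_1$ and $t\notin S$, then
\[
E-M_-(t,X_1)\geq E-\underline M-\tfrac12d\geq\tfrac12d_1 .
\]
If in addition $\ell(t)\leq\epsilon$, with $\epsilon$ small and fixed, the right side of \eqref{drift} is at least $d_1/4$. By Step 2 and \eqref{meas}, this is the case outside a set of times of finite measure. Therefore $X_2(t)\to+\infty$.

On the other hand, $X(t,\xi_1-1)\leq\xi_1$ by \eqref{left}. This contradicts Theorem \ref{thmC} for the interval $[\xi_1-1,\xi_2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
We have $(p*M_0)(x)=\int_{-\infty}^xu_0=o(e^x)$ as $x\to-\infty$. Suppose that $M_0\geq0$ on $\R$. Since $M_0\not\equiv0$ and $p(x-s)\geq e^{-|x|}p(s)$, we get $(p*M_0)(x)\geq e^{-|x|}(p*M_0)(0)$ with $(p*M_0)(0)>0$, a contradiction. Hence $\inf M_0<0$.

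The same argument at $+\infty$, applied to $p*(M_0-E)=-\int_x^\infty u_0$, gives $\inf M_0<E$. Thus $d(0)>0$, and (1) applies. Gaussians are admissible by Remark \ref{remG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
The lower bound for $d$ is part of Lemma \ref{ext}. For the function $\varphi$ of Lemma \ref{weight} we have $\mathcal I(t)\leq\mathcal I(0)$, so $\varphi^2J\lesssim1$ by the Sobolev inequality. By \eqref{lag} and \eqref{defphi},
\[
|m(t,X)|^{1/\beta}=|m_0|^{1/\beta}J\lesssim|m_0|^{1/\beta-\kappa}\quad\text{on }\bar I\setminus\{\text{rising zeros}\}.
\]
The right side is bounded outside any neighborhood of the rising zeros.

It remains to show that $u$ is unbounded. Suppose that $T<\infty$ and $|u|\lesssim1$. Then $|X-\xi|\lesssim1$. By Lemmas \ref{ext} and \ref{tail}, there is $R'$ such that $M$ is bounded on $[0,T)\times\{|x|\geq R'\}$. So is $p*M=M_+-u=M_-+u$. Since $(p*M)_x=u$, the function $p*M$ is bounded on all of $[0,T)\times\R$.

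Set $Z=1+K-\mu\geq1$. By \eqref{uM}, $u_x(t,X)=Z+O(1)$, and by \eqref{evol},
\[
Z_t=\gamma(u_x^2-u^2)(t,X)=\gamma Z\big(u_x(t,X)+O(1)\big).
\]
Comparison with \eqref{lag} gives $Z\lesssim J^\gamma\lesssim Z$. Hence $J\gtrsim1$ and $|Z_\xi|=|m_0|J^{2\gamma}\lesssim Z^2$. Thus $1/Z$ is Lipschitz in $\xi$, uniformly in $t$. For $t$ close to $T$, let $\xi_*\in\R$ be a minimum point of $\mu(t,\cdot)$. Then $Z(t,\xi_*)\geq d(t)$, and so
\[
\int_{\xi_*}^{\xi_*+1}ZJ\dd\xi\gtrsim\int_0^1\frac{\dd s}{d(t)^{-1}+s}=\log(1+d(t))\to\infty\quad\text{as }t\to T .
\]
But the left side is the integral of $u_x+O(1)$ over an $x$-interval of bounded length, so it is bounded. This contradiction completes the proof.
\end{proof}

\subsection{Generic blow-up}

\begin{proof}[Proof of Theorem \ref{thmG}]
The operator $1-\partial_x^2$ is an automorphism of $\mathcal S(\R)$, so we may work with $m_0$.

\emph{Step 1. A dense set.} Hermite expansions converge in $\mathcal S(\R)$, so the functions $m_0=Pe^{-x^2/2}$, with $P$ a real polynomial, are dense. We make three successive arbitrarily small changes of $P$. We first arrange that $E\neq0$. We then add $-\epsilon\operatorname{sgn}(E)x^{2n}$, with $2n>\deg P$ and $\epsilon>0$. Finally we add a constant so that all real roots are simple. The last two changes are taken so small that the sign of $E$ is preserved.

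The resulting $m_0$ is admissible with $I=\R$. If $E>0$, it is negative near $-\infty$, so $\inf M_0<0$. If $E<0$, it is positive near $+\infty$, so $\inf M_0<E$. In both cases $d(0)>0$, and $T<\infty$ by Theorem \ref{thmB}.

It remains to show that all data near such an $m_0$ blow up. Suppose instead that $m_{0,n}\to m_0$ in $\mathcal S(\R)$ and that the corresponding solutions are global. We mark the associated quantities by the index $n$.

\emph{Step 2. A uniform collapse estimate.} Let $T_0=T+1$. Choose $R$ such that the zeros of $m_0$ lie in $(-R,R)$ and $m_0$ satisfies the hypothesis of Lemma \ref{tail}. Then so does $m_{0,n}$ for large $n$. Let $\chi\in C_c^\infty(-R-1,R+1)$ equal $1$ on $[-R,R]$. With $\kappa$ and $\lambda$ chosen for $m_0$ in Lemma \ref{weight}, set
\[
\varphi_n=\chi\,|m_{0,n}|^{\kappa/2}e^{\lambda M_{0,n}/2}.
\]
We have $m_{0,n}\to m_0$ in $C^1$. Hence, for large $n$, the function $m_{0,n}$ has exactly one zero near each zero of $m_0$ and no other zero in $[-R-1,R+1]$. On this interval $|m_{0,n}|$ is comparable to the distance to these zeros, uniformly in $n$, and the functions $B_n$ in \eqref{defB} converge uniformly to $B>0$. As in Lemma \ref{weight}, we find that $\rho_n\geq0$ on $[-R,R]$ and that
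\[
\|\varphi_n\|_{H^1},\qquad\|\rho_n\|_{L^1},\qquad\int_{-R}^R\rho_n^{-1/\beta}\dd\xi
\]
are bounded uniformly in $n$. By Lemma \ref{tail}, $J_n$ is uniformly bounded for $|\xi|\geq R$ and $t\leq T_0$. Lemma \ref{mono} therefore bounds $\int_0^{T_0}\int_{-R}^R\rho_nJ_n^{\beta+1}\dd\xi\dd t$ uniformly.

Let $\ell_n(t)=X_n(t,R)-X_n(t,-R)$. By \eqref{holder} and H\"older's inequality in time, $\int_T^{T+1}\ell_n\dd t\leq C_0$ with $C_0$ independent of $n$. Jensen's inequality gives
\begin{equation}\label{jensen}
\int_T^{T+1}e^{-\ell_n}\dd t\geq e^{-C_0}.
\end{equation}

\emph{Step 3. Conclusion.} Suppose that $d_n(T)\geq2$. For $t\in[T,T+1]$, Lemma \ref{tail} shows that $M_n-\underline M_n\geq d_n-1\geq d_n/2$ outside $[X_n(t,-R),X_n(t,R)]$. Hence the infimum is attained in this interval, and \eqref{ric} gives $d_n'\geq\frac\gamma4e^{-\ell_n}d_n^2$. Integrating and using \eqref{jensen}, we see that in all cases
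\[
d_n(T)\leq\max\{2,\,4e^{C_0}/\gamma\}.
\]
For fixed $t<T$ and $\xi\in\R$, Proposition \ref{lwp} and \eqref{evol} give $\mu_n(t,\xi)\to\mu(t,\xi)$. Since also $E_n\to E$,
\[
d(t)\leq\liminf_{n\to\infty}d_n(t)\leq\liminf_{n\to\infty}d_n(T).
\]
Thus $d$ is bounded on $[0,T)$, which contradicts \eqref{rate}.
\end{proof}

\section{Proof of convergence to a peakon}\label{s4}

\begin{proof}[Proof of Theorem \ref{thmP}]
In case (i), Theorem \ref{thmB} gives $d\equiv0$. In case (ii), $m\geq0$ by \eqref{lag}, so again $d\equiv0$, and $T=\infty$. In both cases $\min\{0,E\}\leq M\leq K$, and $u$ is bounded by \eqref{uM}.

For $\xi\in\bar I$ put $\ell_\xi(t)=X(t,\xi)-x(t)\geq0$. This function is Lipschitz on $[0,\infty)$, and it belongs to $L^{\beta+1}(0,\infty)$ by Theorem \ref{thmC}. Therefore
\begin{equation}\label{ell0}
\ell_\xi(t)\to0\quad\text{as }t\to\infty .
\end{equation}

\emph{Case (i).} The function $f=M-E\mathbf 1_{\{x>x(t)\}}$ is uniformly bounded and is supported in an interval of length $\ell_c(t)$. Since $u-Ep(\cdot-x(t))=p*f_x$, Plancherel's theorem gives
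\begin{equation}\label{H1}
\|u(t)-Ep(\cdot-x(t))\|_{H^1}\leq\|f(t)\|_{L^2}\lesssim\ell_c(t)^{1/2}\to0 .
\end{equation}

\emph{Case (ii).} By \eqref{D}, $D_+\geq0\geq D_-$, so $\mu_t\geq0$. Hence the momentum to the right of $X(t,\xi)$ is at most $E-M_0(\xi)$. We write
\[
u(t)-Ep(\cdot-x(t))=\int_\R\big(p(\cdot-s)-p(\cdot-x(t))\big)m(t,s)\dd s
\]
and use the identity
\begin{equation}\label{shift}
\|p(\cdot-h)-p\|_{H^1}^2=1-e^{-|h|}\leq\min\{1,|h|\}.
\end{equation}
This yields
\[
\|u(t)-Ep(\cdot-x(t))\|_{H^1}\leq E\,\ell_\xi(t)^{1/2}+E-M_0(\xi).
\]
We let $t\to\infty$, using \eqref{ell0}, and then $\xi\to c$.

This proves the first limit in \eqref{conv} in both cases. The second follows from $x'(t)=u(t,x(t))$ and the embedding $H^1\subset L^\infty$.

\emph{The exponential rate.} Let $m_0\geq0$ and let $I$ be bounded. By (A2), $m_0>0$ on $I$ and $m_0$ vanishes linearly at both endpoints. For $\xi\in I$, formula \eqref{D} gives
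\[
D_+(t,X)\geq e^{X-X(t,c)}(E-\mu),\qquad -D_-(t,X)\geq e^{x(t)-X}\mu .
\]
By \eqref{evol}, $\mu_t\geq\gamma e^{-\ell_c}\mu(E-\mu)$. Put $\sigma=\gamma E\exp(-\sup_t\ell_c)$, which is positive by \eqref{ell0}. Then $\partial_t\log\frac{\mu}{E-\mu}\geq\sigma$, and hence, for small $\delta>0$,
\[
E-\mu(t,a+\delta)\leq\frac{E^2e^{-\sigma t}}{M_0(a+\delta)}\lesssim\delta^{-2}e^{-\sigma t}.
\]
Since $\beta>1$, the function $m_0^{-1/\beta}$ is integrable on $I$, and its integral over $[a,a+\delta]$ is $O(\delta^{1-1/\beta})$. We apply \eqref{holder}, with $m_0$ in place of $\rho$, on $[a,a+\delta]$ and on $[a+\delta,c]$. By \eqref{defmu},
\[
\ell_c(t)^{\beta+1}\lesssim\delta^{\beta-1}+\delta^{-2}e^{-\sigma t},
\]
with a constant independent of $\delta$. The choice $\delta=e^{-\sigma t/4}$ shows that $\ell_c$ decays exponentially. By \eqref{H1}, so do $\|u(t)-Ep(\cdot-x(t))\|_{H^1}$ and $x'(t)-E/2$. Thus $x(t)-Et/2$ converges exponentially to some $x_\infty$, and \eqref{expconv} follows from \eqref{shift}.
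\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{mono}]
Set $U=u(t,X)$, $g=J_\xi/J$ and $\omega=\varphi^2\in W^{1,1}(\R)$. Since $2\Phi_x(t,X)=(2\varphi'+g\varphi)J^{-1/2}$, the change of variables $x=X(t,\xi)$ gives
\[
\mathcal I(t)=\int_\R\big((2\varphi'+g\varphi)^2+J^2\omega\big)\dd\xi .
\]
By \eqref{lag} and $u_{xx}=u-m$,
\[
J_t=U_\xi,\qquad g_t=\partial_\xi\big(u_x(t,X)\big)=J\,(U-m_0J^\beta).
\]
These functions are bounded on $[0,t]\times\R$ for $t<T$, so we may differentiate under the integral. Using $(2\varphi'+g\varphi)\varphi J=(J\omega)_\xi$, we find
\[
\frac12\mathcal I'(t)=\int_\R\big((J\omega)_\xi(U-m_0J^\beta)+J\omega U_\xi\big)\dd\xi=-\int_\R m_0J^\beta(J\omega)_\xi\dd\xi ,
\]
because $J\omega U\in W^{1,1}(\R)$. Moreover,
\[
(\beta+1)J^\beta(J\omega)_\xi=(J^{\beta+1}\omega)_\xi+\beta J^{\beta+1}\omega' .
\]
Since $m_0J^{\beta+1}\omega\in W^{1,1}(\R)$, one more integration by parts yields
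\[
\mathcal I'(t)=-\frac{2}{\beta+1}\int_\R(\beta m_0\omega'-m_0'\omega)J^{\beta+1}\dd\xi=-\frac1\gamma\int_\R\rho J^{\beta+1}\dd\xi .
\]
At $t=0$ we have $J=1$ and $g=0$. Integration in time gives \eqref{monoeq}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} L. Brandolese, Breakdown for the Camassa--Holm equation using decay criteria and persistence in weighted spaces, \emph{Int. Math. Res. Not.} (2012), 5161--5181.

\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CPKL} E. G. Charalampidis, R. Parker, P. G. Kevrekidis and S. Lafortune, The stability of the $b$-family of peakon equations, \emph{Nonlinearity} 36 (2023); arXiv:2012.13019.

\bibitem{CE} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.

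\bibitem{DHH} A. Degasperis, D. D. Holm and A. N. W. Hone, Integrable and non-integrable equations with peakons, in \emph{Nonlinear Physics: Theory and Experiment II}, World Scientific, 2003, 37--43.

\bibitem{DP} A. Degasperis and M. Procesi, Asymptotic integrability, in \emph{Symmetry and Perturbation Theory}, World Scientific, 1999, 23--37.

\bibitem{EY} J. Escher and Z. Yin, Well-posedness, blow-up phenomena, and global solutions for the $b$-equation, \emph{J. Reine Angew. Math.} 624 (2008), 51--80.

\bibitem{GLT} G. Gui, Y. Liu and L. Tian, Global existence and blow-up phenomena for the peakon $b$-family of equations, \emph{Indiana Univ. Math. J.} 57 (2008), 1209--1234.

\bibitem{GY} Y. Guo and W. Ye, Ill-posedness and global solution for the $b$-equation, arXiv:2402.15128.

\bibitem{HS1} D. D. Holm and M. F. Staley, Wave structure and nonlinear balances in a family of evolutionary PDEs, \emph{SIAM J. Appl. Dyn. Syst.} 2 (2003), 323--380.

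\bibitem{HS2} D. D. Holm and M. F. Staley, Nonlinear balance and exchange of stability in dynamics of solitons, peakons, ramps/cliffs and leftons in a 1+1 nonlinear evolutionary PDE, \emph{Phys. Lett. A} 308 (2003), 437--444.

\bibitem{HL} A. N. W. Hone and S. Lafortune, Stability of stationary solutions for nonintegrable peakon equations, \emph{Phys. D} 269 (2014), 28--36.

\bibitem{LP} S. Lafortune and D. E. Pelinovsky, Spectral instability of peakons in the $b$-family of the Camassa--Holm equations, \emph{SIAM J. Math. Anal.} 54 (2022), 4572--4590.

\bibitem{LLR} Z. Lei, J. Liu and X. Ren, On the Constantin--Lax--Majda model with convection, \emph{Comm. Math. Phys.} 375 (2020), 765--783.

\bibitem{McK} H. P. McKean, Breakdown of the Camassa--Holm equation, \emph{Comm. Pure Appl. Math.} 57 (2004), 416--418.

\bibitem{SS1} A. Sarria and R. Saxton, Blow-up of solutions to the generalized inviscid Proudman--Johnson equation, arXiv:1306.4437.

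\bibitem{SS2} A. Sarria and R. Saxton, The role of initial curvature in solutions to the generalized inviscid Proudman--Johnson equation, arXiv:1306.4449.

\bibitem{WLW} J. Wu, Y. Liu and Z. Wang, Asymptotic stability of solitary waves for the $b$-family of equations, arXiv:2512.01225.

\bibitem{Zh} Y. Zhou, On solutions to the Holm--Staley $b$-family of equations, \emph{Nonlinearity} 23 (2010), 369--381.

\end{thebibliography}

\end{document}
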